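# The Advice Complexity of Online Bipartite Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online bipartite matching, randomization guarantees a fraction $1-1/e$ of the optimum, and any better constant requires a linear number of advice bits. For a fraction $1-\varepsilon$ on inputs with $n$ requests, the best known bounds were $\Omega(n\log(1/\varepsilon))$ and $O(n/\varepsilon^5)$ bits (Dürr et al., ESA 2016). We close this gap and determine the higher-order term exactly. For every fixed $0<\varepsilon<1/e$, the number of bits necessary and sufficient is
$$n\cdot\max_{a\ge1}\Big(\log a-\varepsilon\log\big(1+(a-1)e^a\big)\Big)\pm O(\log n).$$
The vertex-weighted problem has the same higher-order term.

The results are obtained with the covering method of Boyar et al. (STACS 2015), using rankings of the offline vertices as blocks. The main new step is a lower bound, valid for every graph and tight in the exponent, on the probability that a random ranking gives a nearly maximum matching. We prove it by counting stable matchings in a random market.

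## 1 Introduction

In online bipartite matching, one side of a bipartite graph is given in advance. The vertices of the other side arrive one at a time, and each must be matched to a free neighbor on arrival or be left unmatched for good. The goal is a large matching.

Mistakes are hard to avoid. Suppose that the first vertex has two neighbors, and the second is adjacent only to the one just taken. The algorithm then obtains one edge where two were possible. Karp, Vazirani and Vazirani [15] showed that randomization raises the guaranteed fraction from $1/2$ to $1-1/e$, and no further.

To do better, an algorithm must know something about the future. This leads to the question: *How much information is needed to obtain a prescribed fraction of the optimum between $1-1/e$ and $1$?* The known upper and lower bounds on the number of bits per request are exponentially far apart. Our main result is an exact formula for this number over the whole range.

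### 1.1 Advice complexity

We use the advice-on-tape model. An oracle sees the entire input and writes an infinite bit string, from which a deterministic online algorithm may read at any time. There are no limits on computation.

**Definition 1 ([4, 14]).** An algorithm Alg for a maximization problem is *$c$-competitive* if there is a constant $\alpha\ge0$ such that $\mathrm{Opt}\le c\cdot\mathrm{Alg}+\alpha$ on all inputs. It is *strictly* $c$-competitive if one can take $\alpha=0$. Its *advice complexity* is the maximum number of bits it reads on an input with at most $n$ requests.

### 1.2 Covering designs

Boyar, Favrholdt, Kudahl and Mikkelsen [5] determined the advice complexity of asymmetric string guessing, and through it that of vertex cover, independent set and other problems. Their idea is to treat advice as a covering problem.

For the upper bound, the advice names one block of a covering design fixed in advance. By a bound of Erdős and Spencer [11], the number of blocks needed is roughly the inverse of the probability that a random block covers a given input. For the lower bound, they count the inputs that a single advice string can serve, and show that knowing the history does not help.

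We follow this plan, with a new kind of block. In [5], symmetry makes the covering probability a quotient of binomial coefficients. For matching, it depends on the graph, and most of our work goes into bounding it for all graphs.

### 1.3 Problems

- **Online Bipartite Matching.** An instance is a bipartite graph with a known set $V$ of *offline* vertices and *online* vertices $u_1,\dots,u_n$. Request $i$ reveals the neighbors of $u_i$. The algorithm irrevocably matches $u_i$ to a free neighbor or leaves it unmatched. The profit is the size of the matching.
- **Online Vertex-Weighted Matching.** In addition, each $v\in V$ has a known weight $w_v>0$. The profit of a matching $M$ is the total weight, $w(M)$, of its offline vertices.

### 1.4 Preliminaries

We write $\log$ for $\log_2$. For a matching $M$, the set of matched offline vertices is denoted $V_M$.

A *ranking* is a linear order $\sigma$ on $V$. The algorithm $\mathrm{Rank}_\sigma$ matches each request to its first free neighbor in $\sigma$, if there is one. The algorithm Ranking [15] runs $\mathrm{Rank}_\sigma$ with a uniformly random $\sigma$.

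Throughout, $1<c\le e/(e-1)$ and $\varepsilon=1-1/c$, so that $0<\varepsilon\le1/e$. Define
$$Z(a)=1+(a-1)e^a,\qquad I(\varepsilon)=\max_{a\ge1}\big(\ln a-\varepsilon\ln Z(a)\big),\qquad A(n,c)=\frac{n\,I(\varepsilon)}{\ln2}.$$
The function $Z$ is an increasing bijection of $[1,\infty)$ onto itself. We use the same formula for $I$ at all positive arguments. Its elementary properties, (P1)–(P6), are proved in the appendix.

### 1.5 Our contribution

In Section 3, we show that
$$b=A(n,c)\pm O(\log n+1/\varepsilon)\tag{1}$$
bits of advice are necessary and sufficient for a (strict) competitive ratio of $c$ in Online Bipartite Matching. The hidden constants depend only on the additive constant $\alpha$, and there is no restriction on the number of offline vertices. The maximum defining $I(\varepsilon)$ is attained at the unique $a\ge1$ with $\varepsilon a^2=a-1+e^{-a}$.

In Section 4, we show that for fixed $c$, the vertex-weighted problem with $m$ offline vertices needs at most $A(n,c)+O(\sqrt n\log(n+m))$ bits.

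#### 1.5.1 Discussion of results

Some values of the higher-order term are as follows.

| Fraction of Opt | $1-1/e$ | $2/3$ | $3/4$ | $0.9$ | $0.99$ |
|---|---|---|---|---|---|
| Bits per request | $0$ | $0.022$ | $0.255$ | $1.57$ | $5.13$ |

As $\varepsilon\to0$, the number of bits per request is $\log(1/\varepsilon)-\log e+O(\varepsilon\log(1/\varepsilon))$, by (P5). At the other end, a fraction $1-1/e+\delta$ costs $\big(\frac{e^2}{2(3-e)\ln2}+o(1)\big)\delta^2\approx18.9\,\delta^2$ bits per request as $\delta\to0$, by (P6).

Our algorithm for the unweighted problem reads all of its advice before the first request and then follows one fixed ranking. By the lower bound, no more adaptive use of advice improves the higher-order term. As in [5], the covering family is found by exhaustive search, so we make no claim of efficiency.

#### 1.5.2 Comparison with previous results

Miyazaki [23] showed that optimality takes $\log(n!)$ bits, up to rounding. Dürr, Konrad and Renault [9] proved that a fraction $1-\varepsilon$ requires $\Omega(n\log(1/\varepsilon))$ bits, and obtained an upper bound of $O(n/\varepsilon^5)$ by simulating a multi-pass streaming algorithm. Mikkelsen [22] showed that every constant $c<e/(e-1)$ requires $\Omega(n)$ bits.

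The closest work is that of Chowdhury [7] on AdWords. For the triangular instances of Section 3.3, he proves that the advice complexity is $n\log\frac1{e\varepsilon}\pm O(\varepsilon n\log\frac1\varepsilon+\frac1\varepsilon+\log n)$ when $\varepsilon\le1/4$, also using a random covering by rankings. He further gives upper bounds for instances whose neighborhoods shrink over time and for divisible instances, and a lower bound of $\Omega(\delta^3n)$ for a fraction $1-1/e+\delta$. The gap left by [9] for matching in arbitrary graphs is listed there as an open problem.

Equation (1) closes that gap. It reduces the upper bound from polynomial to logarithmic in $1/\varepsilon$. It also gives the exact coefficient for every fixed $\varepsilon$, which was not determined in [7] even for triangular instances.

### 1.6 Related work

For ratios above $e/(e-1)$, $O(\log n)$ bits suffice [3, 9], and beating ratio $2$ takes $\Theta(\log\log n)$ bits [6, 24]. Feige [12] computed the exact expected profit of Ranking on triangular instances. Mihail and Tröbst [21] bounded the probability that Ranking does much worse than $1-1/e$. We need a different kind of estimate, namely a lower bound on the probability that it does much better.

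Our proof uses several known ideas. Stable matchings are due to Gale and Shapley [13], and versions with prices go back to Kelso and Crawford [17]. Kavitha [16] used stable matchings with several priority levels to obtain nearly maximum matchings. Writing the expected number of stable matchings as an integral is a technique of Knuth [19] and Pittel [25]. Step 3 in the proof of Lemma 4 is a multiplicative analog of the gain sharing used to analyze Ranking in [8, 10]. Rankings perturbed according to weights were introduced by Aggarwal et al. [1].

## 2 Rankings and Markets

In this section, we show how to produce good rankings of a known graph at random, without making any outcome much more likely than it is under Ranking. We begin with a standard fact.

**Lemma 1 (cf. [2, 15]).** *Deleting offline vertices does not increase the size of the matching found by $\mathrm{Rank}_\sigma$.*

*Proof.* We claim that, at all times, every vertex that is free in the smaller instance is free in the larger one. Indeed, suppose that a request takes $v$ in the larger instance while $v$ is free in the smaller one. Then $v$ is the first free neighbor in the smaller instance too, and is taken there as well. Hence, every request matched in the smaller instance is matched in the larger. ∎

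### 2.1 Markets

We let each offline vertex choose its place in the ranking from a short list. It tries to be as far back as possible while still being matched.

**Definition 2.** A *market* on an instance consists of pairwise disjoint finite sets $Q_v\subset(1,\infty)$, $v\in V$, of *priorities*. A *contract* is a triple $(u,v,q)$, where $uv$ is an edge and $q\in Q_v$. The preferences are as follows.

- An online vertex prefers contracts with larger $q$.
- An offline vertex prefers contracts with smaller $q$, and for equal $q$, it prefers the earlier online vertex.
- Every vertex prefers any of its contracts to having none.

A set $S$ of contracts is *stable* if no vertex occurs twice in $S$ and no contract *blocks* $S$, that is, is strictly preferred by both of its vertices to what they have in $S$.

All preferences are strict. The next lemma is a version of classical facts on stable matchings.

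**Lemma 2.** *Every market has a stable set, and all of its stable sets match the same offline vertices. If one set $Q_{v_0}$ is replaced by another, the set of matched offline vertices gains at most one element and loses at most one element.*

*Proof.* Existence follows by deferred acceptance [13]. Online vertices without a held offer propose their contracts in order of preference, and each offline vertex holds the best contract offered so far. At termination, any contract that an online vertex prefers to its own has been rejected for a better one. Thus, the held contracts are stable.

Let $S$ and $S'$ be stable before and after the replacement. Their symmetric difference consists of alternating paths and cycles. Consider a path component $x_0,e_1,x_1,\dots,e_\ell,x_\ell$ avoiding $v_0$. All of its contracts exist in both markets. Say $e_1\in S$.

The vertex $x_0$ is unmatched in $S'$. Since $e_1$ does not block $S'$, the vertex $x_1$ prefers $e_2$ to $e_1$. Since $e_2$ does not block $S$, the vertex $x_2$ prefers $e_3$ to $e_2$, and so on. But $x_\ell$ is unmatched in the set not containing $e_\ell$, so $e_\ell$ blocks that set. This is a contradiction.

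Hence, there is at most one path, and there is none if the two markets are equal. Only the ends of the path are matched in just one of $S$ and $S'$. If both ends are offline, the path has even length, so one end is gained and the other is lost. ∎

### 2.2 Random markets

Fix a vector $\mathbf a=(a_v)_{v\in V}$ with all $a_v>1$. For $0\le y\le1$, let
$$z_v=Z(a_v),\qquad h_v(y)=1+(a_v-1)e^{a_vy},\qquad q_v(y)=\frac{z_v}{h_v(y)}.$$
Then $h_v(0)=a_v$, $h_v(1)=z_v$ and $h_v'=a_v(h_v-1)$. The function $q_v$ decreases strictly to $q_v(1)=1$.

The randomized algorithm $R_{\mathbf a}$ draws independent uniform numbers $y_v\in(0,1)$, ranks $V$ by decreasing $q_v(y_v)$, and runs Rank. If all $a_v$ are equal, $R_{\mathbf a}$ is Ranking.

**Definition 3.** Let $M^*$ be a matching, and write $V^*=V_{M^*}$. The *random market* for $\mathbf a$ and $M^*$ is obtained as follows, independently for each $v\in V$.

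1. Draw $Y_v$ uniformly from $(0,1)$.
2. If $v\in V^*$, draw an independent Poisson process $\Pi_v$ on $(0,1)$ with intensity $h_v'/h_v$. Otherwise, let $\Pi_v=\emptyset$.
3. Let $P_v=\Pi_v\cup\{Y_v\}$ if $Y_v$ is smaller than all points of $\Pi_v$, and let $P_v=\Pi_v$ otherwise.
4. Let $Q_v=q_v(P_v)$.

With probability 1, the sets $Q_v$ are finite and disjoint.

The *successor* of a point of $P_v$ is the next larger point of $P_v$, or $1$ if there is none. Let $\mu_v(B)$ be the expected number of pairs (point, successor) that lie in a set $B\subseteq[0,1]^2$.

**Lemma 3.** *For $v\in V^*$ and $0\le\theta\le1$,*
$$\Pr[P_v\cap(0,\theta)=\emptyset]=(1-\theta)\frac{a_v}{h_v(\theta)},\qquad \mu_v\big(dy\times[\theta,1]\big)=\frac{a_vh_v(y)}{h_v(\theta)}\,dy\quad(y\le\theta).$$
*For $v\notin V^*$, the two right-hand sides are $1-\theta$ and $dy$.*

*Proof.* The case $v\notin V^*$ is immediate. Let $v\in V^*$ and omit the subscript. The probability that $\Pi$ avoids $(y,\theta)$ is $\exp(-\int_y^\theta h'/h)=h(y)/h(\theta)$. The set $P$ avoids $(0,\theta)$ exactly when $\Pi$ does and $Y\ge\theta$. This gives the first formula.

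For the second, consider the two kinds of points. A point $Y=y$ belongs to $P$ and has successor at least $\theta$ exactly when $\Pi$ avoids $(0,\theta)$. This contributes the density $a/h(\theta)$.

For points of $\Pi$, we use Mecke's formula [20, Theorem 4.1]: for a Poisson process with intensity $\varphi$ and measurable $g\ge0$,
$$\mathbb E\sum_{y\in\Pi}g(y,\Pi\setminus\{y\})=\int\mathbb E\,g(y,\Pi)\,\varphi(y)\,dy.$$
The successor of a point of $\Pi$ is never $Y$, so these points contribute the density $\frac{h'(y)}{h(y)}\cdot\frac{h(y)}{h(\theta)}$. The total is $(a+h'(y))/h(\theta)=a\,h(y)/h(\theta)$. ∎

The following lemma is the basis of both of our upper bounds.

**Lemma 4.** *For every matching $M$, the probability that the random market has a stable set whose edges form $M$ is at most*
$$\rho(M)\cdot\Pr[R_{\mathbf a}\text{ outputs }M],\qquad\text{where}\quad\rho(M)=\prod_{v\in V^*}\frac{a_v}{z_v}\prod_{v\in V_M}z_v.$$

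*Proof.* Consider a vector $y\in(0,1)^{V_M}$. For each online vertex $u$, let $r_u=q_v(y_v)$ if $uv\in M$, and let $r_u=1$ if $u$ is unmatched in $M$. For each $v\in V$, define $\theta_v=\theta_v(y)\in[0,1]$ by
$$(0,\theta_v)=\{t\in(0,1): q_v(t)>r_u\text{ for some neighbor }u\text{ of }v\}.$$
We note two consequences.

- If $v\in V_M$, then $\theta_v\ge y_v$.
- If $\theta_v<1$, then $q_v(\theta_v)\le r_u$ for every neighbor $u$ of $v$.

Call $y$ *consistent* if, for every $uv\in M$, each neighbor $u'$ of $v$ arriving before $u$ has $r_{u'}>q_v(y_v)$. Let $C$ be the set of consistent vectors.

*Step 1: The algorithm.* Suppose that the numbers drawn by $R_{\mathbf a}$ are consistent on $V_M$ and satisfy $y_v>\theta_v$ for all $v\notin V_M$. We show by induction that every request $u$ is served as in $M$.

Let $v$ be a free neighbor of $u$ other than its partner in $M$. Either $M$ matches $v$ to a later request, or $v\notin V_M$. In both cases, $r_u>q_v(y_v)>1$. Hence, if $u$ is matched in $M$, its partner is its first free neighbor. If it is unmatched in $M$, then $r_u=1$, so it has no free neighbor. It follows that
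$$\Pr[R_{\mathbf a}\text{ outputs }M]\ge\int_C\ \prod_{v\notin V_M}(1-\theta_v)\,dy.\tag{2}$$

*Step 2: The market.* A stable set with edges $M$ selects a point $y_v\in P_v$ for each $v\in V_M$. The resulting vector $y$ has the following properties.

- It is consistent. Otherwise, some contract $(u',v,q_v(y_v))$ would block.
- For $v\in V_M$, the set $P_v$ avoids $(y_v,\theta_v)$.
- For $v\notin V_M$, the set $P_v$ avoids $(0,\theta_v)$.

The last two hold because a point $t\in P_v$ in such an interval would give a blocking contract $(u,v,q_v(t))$ for some neighbor $u$.

The probability in the lemma is therefore at most the expected number of vectors $y\in\prod_{v\in V_M}P_v$ with these three properties. The sets $P_v$ are independent, so this expectation is an integral with respect to the product of the measures $\mu_v$, $v\in V_M$, and the laws of $P_v$, $v\notin V_M$. The numbers $\theta_v$ depend only on $y$. By Tonelli's theorem, we may fix $y$ and first integrate over the successors and the sets $P_v$, $v\notin V_M$. By Lemma 3, the result is
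$$\int_C\Lambda(y)\prod_{v\notin V_M}(1-\theta_v)\,dy,\qquad\text{where}\quad\Lambda(y)=\prod_{v\in V^*}\frac{a_v}{h_v(\theta_v)}\prod_{v\in V^*\cap V_M}h_v(y_v).\tag{3}$$

*Step 3: The comparison.* For every edge $uv\in M^*$, we have $1/h_v(\theta_v)\le r_u/z_v$. If $\theta_v<1$, this is the inequality $q_v(\theta_v)\le r_u$. If $\theta_v=1$, it holds because $r_u\ge1$.

The edges of $M^*$ have distinct online vertices, and all $r_u$ and $h_v(y_v)$ are at least $1$. Thus,
$$\Lambda(y)\le\prod_{v\in V^*}\frac{a_v}{z_v}\ \prod_{u}r_u\prod_{v\in V_M}h_v(y_v)=\prod_{v\in V^*}\frac{a_v}{z_v}\prod_{v\in V_M}q_v(y_v)h_v(y_v)=\rho(M).$$
The lemma follows from (2) and (3). ∎

## 3 Advice Complexity of Online Bipartite Matching

We now prove (1). Both bounds are derived from the probability that a single algorithm without advice succeeds.

### 3.1 Using covering designs

We say that a ranking $\sigma$ *covers* an instance if $\mathrm{Opt}\le c\cdot\mathrm{Rank}_\sigma$ on that instance. The next lemma takes the place of the Erdős–Spencer bound in [5]. The argument is standard; see also [3, 7].

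**Lemma 5.** *Suppose that a random ranking, drawn from some fixed distribution, covers each of at most $2^N$ instances with probability at least $p>0$. Then there is a family of at most $N/p+1$ rankings such that each instance is covered by one of them.*

*Proof.* Draw $\lfloor N/p\rfloor+1$ rankings independently. The expected number of uncovered instances is less than $2^Ne^{-N}\le1$. ∎

### 3.2 The upper bound

We first bound the covering probability for uniformly random rankings.

**Theorem 1.** *On any instance whose maximum matching has size $\nu\ge1$, and for any integer $k\ge1$,*
$$\Pr[\mathrm{Ranking}\ge\nu-k]\ge\frac{e^{-\nu I(k/\nu)}}{4\nu}.$$

*Proof.* Let $M^*$ be a maximum matching. By Lemma 1, we may assume that $V=V^*$. Consider the random market in which all $a_v$ equal some $a>1$. Let $D$ be $\nu$ minus the size of a stable set, which is well defined by Lemma 2. Summing Lemma 4 over all matchings of size $\nu-d$ gives
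$$\Pr_a[D=d]\le a^\nu Z(a)^{-d}\,\Pr[\mathrm{Ranking}=\nu-d].\tag{4}$$

Let $F(a)=\Pr_a[D\le k]$. All vertices use the same decreasing function $q_v$, so $D$ is a function of the sets $P_v$ that does not depend on $a$. Poisson processes with intensities $\varphi$ and $\tilde\varphi$ can be coupled to agree with probability at least $1-\int|\varphi-\tilde\varphi|$. Hence, $F$ is continuous on $(1,\infty)$. Moreover, (4) gives $1-F(a)\le a^\nu/Z(a)$, which tends to $0$ as $a\to\infty$. There are two cases.

*Case 1: $F(a)\ge1/2$ for all $a>1$.* By (4), $\Pr[\mathrm{Ranking}\ge\nu-k]\ge a^{-\nu}/2$ for all $a>1$. Letting $a\to1$ proves the bound, since $I\ge0$.

*Case 2: $F(a)<1/2$ for some $a>1$.* By continuity, we can fix $a$ with $F(a)=1/2$. Draw two independent random markets. For $0\le i\le\nu$, form the market that takes $Q_v$ from the second sample for the first $i$ offline vertices, and from the first sample for the rest. Let $D_i$ be its value of $D$.

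Each $D_i$ is distributed as $D$, and $|D_{i+1}-D_i|\le1$ by Lemma 2. With probability $1/4$, we have $D_0\le k<D_\nu$, and then $D_i=k$ for some $i<\nu$. Thus, $\Pr_a[D=k]\ge1/(4\nu)$. By (4),
$$\Pr[\mathrm{Ranking}=\nu-k]\ge\frac{a^{-\nu}Z(a)^k}{4\nu}\ge\frac{e^{-\nu I(k/\nu)}}{4\nu}.\qquad∎$$

**Theorem 2.** *There is a strictly $c$-competitive algorithm for Online Bipartite Matching that reads at most $A(n,c)+O(\log n+1/\varepsilon)$ bits of advice.*

*Proof.* We first show that a uniformly random ranking covers any instance with $n$ requests with probability at least
$$p=\frac{1}{4n}\,e^{-nI(\varepsilon)-4/\varepsilon}.$$
Let $M^*$ be a maximum matching. We may assume that its size, $\nu\le n$, is positive. Let $k=\lfloor\varepsilon\nu\rfloor$. A ranking covers the instance if it gives at least $\nu-k$ edges.

If $k\ge1$, then $k/\nu\ge\varepsilon/2$ and $0\le\varepsilon-k/\nu<1/\nu$. By (P4), $\nu I(k/\nu)\le\nu I(\varepsilon)+4/\varepsilon$, and Theorem 1 gives the claim.

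If $k=0$, then $\nu<1/\varepsilon$. By Lemma 1, assume that $V=V^*$. Rank $V$ in the order in which the partners in $M^*$ arrive. By induction, each offline vertex is matched no later than the round of its partner, so this ranking is optimal. It is drawn with probability $1/\nu!$. By (P5),
$$\ln(\nu!)\le\nu\ln(1/\varepsilon)\le\nu I(\varepsilon)+2/\varepsilon,$$
and the claim follows again.

We now describe the algorithm. The oracle writes $n$ in a self-delimiting way, using $O(\log n)$ bits. From each request, the algorithm keeps only the first $n$ edges in some fixed order, or all edges if there are fewer. This preserves the size of a maximum matching: a request matched by a discarded edge has $n$ kept neighbors, of which at most $n-1$ are matched, so it can be rematched.

The algorithm numbers the offline vertices in the order in which they appear in kept edges. It thereby obtains, online, an instance with offline set $\{1,\dots,n^2\}$. There are at most $2^{n^3}$ such instances. By Lemma 5, they can be covered by $n^3/p+1$ rankings.

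The algorithm and the oracle both compute the lexicographically first covering family of minimum size. The oracle writes the index of a ranking $\sigma$ that covers the actual instance, and the algorithm runs $\mathrm{Rank}_\sigma$. The index takes $\log(1/p)+O(\log n)$ bits. ∎

### 3.3 The lower bound

An arbitrary algorithm may adapt to the requests it has seen. We show that this does not allow one advice string to serve substantially more inputs.

**Definition 4 ([15]).** For a permutation $\tau$ of $V=\{1,\dots,n\}$, the *triangular instance* $T_\tau$ is the instance in which $u_i$ has the neighbors $\tau(i),\dots,\tau(n)$.

Each $T_\tau$ has a perfect matching. Write $[x^n]f$ for the coefficient of $x^n$ in $f$, and note that
$$Z(x)=\sum_{\ell\ge2}(\ell-1)\frac{x^\ell}{\ell!}.$$

**Lemma 6.** *Let $\tau$ be uniformly random and $k\ge0$. For any deterministic algorithm without advice, the probability of obtaining at least $n-k$ edges on $T_\tau$ is at most*
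$$\sum_{0\le d\le k}[x^n]\,e^xZ(x)^d.$$

*Proof.* The first two steps are as in [12, 15].

*Step 1: Greedy algorithms suffice.* Call an algorithm *greedy* if it matches every request that has a free neighbor. Any algorithm can be simulated by a greedy one that copies its choice when possible, and otherwise takes any free neighbor. The offline vertices matched by the simulation always include those matched by the original algorithm.

*Step 2: All greedy algorithms are equivalent.* Let $f_i$ be the number of free neighbors of $u_i$ when it arrives. At that time, only $\tau(1),\dots,\tau(i-1)$ are known, so $\tau(i)$ is uniform among the $n-i+1$ neighbors of $u_i$.

If $f_i=0$, then $f_{i+1}=0$. Otherwise, $f_{i+1}=f_i-2$ with probability $(f_i-1)/(n-i+1)$, and $f_{i+1}=f_i-1$ with the remaining probability. The profit is the number of indices $i$ with $f_i>0$, so its distribution is the same for all greedy algorithms. We may thus consider $\mathrm{Rank}_\sigma$ with the natural order on $V$.

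*Step 3: Counting.* Let $j=\tau^{-1}$, so that $v$ is adjacent to $u_1,\dots,u_{j(v)}$. The algorithm matches $u_1$ to the vertex $1$. It matches each later $u_i$ to the first vertex $v$ after the partner of $u_{i-1}$ with $j(v)\ge i$, and stops matching when there is none. Hence, the matched offline vertices are $v_1<\dots<v_{n-d}$ if and only if

- $j(v_i)\ge i$ for all $i$, and
- $j(v)\le|\{i:v_i<v\}|$ for every other vertex $v$.

Add $d$ labeled terminals. Draw an arrow from each $v\in V$ to $v_{j(v)}$ if $j(v)\le n-d$, and to terminal number $j(v)-(n-d)$ otherwise. Every matched vertex and every terminal receives exactly one arrow, and unmatched vertices receive none.

The first condition says that a matched vertex points to itself, to a larger vertex, or to a terminal. The second says that an unmatched vertex points to a smaller vertex. Therefore, the arrows partition $V$ into loops and $d$ paths, one for each terminal, of the form
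$$x_1>x_2<x_3<\dots<x_\ell,\qquad\ell\ge2.$$
Conversely, any such partition determines the unmatched vertices, which are the starting points of the paths. It then determines a permutation $j$ satisfying both conditions.

On $\ell$ given vertices, there are $\ell-1$ paths of this form, since $x_1$ can be any vertex but the smallest. By the product rule for exponential generating functions, exactly $n!\,[x^n]e^xZ(x)^d$ permutations give a profit of $n-d$. ∎

The same series counts permutations by their maximum number of non-overlapping descents [18].

**Theorem 3.** *A $c$-competitive algorithm for Online Bipartite Matching with additive constant $\alpha$ must read $b$ bits of advice, where*
$$b\ge A(n,c)-\log(n+1)-\frac{2\alpha+1}{\varepsilon\ln2}.$$

*Proof.* On every $T_\tau$, the algorithm obtains at least $n-k$ edges, where $k=\varepsilon n+\alpha$. Fixing the first $b$ advice bits gives $2^b$ algorithms without advice, and on each $T_\tau$, one of them obtains this many edges.

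Let $a\ge1$ attain the maximum in $I(\varepsilon)$. The series $e^xZ(x)^d$ has nonnegative coefficients, so its $n$th coefficient is at most $e^aZ(a)^da^{-n}$. The coefficient is zero for $d>n$. By Lemma 6 and $Z(a)\ge1$,
$$1\le2^b(n+1)\,e^aZ(a)^{k}a^{-n}=2^b(n+1)\,e^{-nI(\varepsilon)}\,e^aZ(a)^\alpha.$$
By (P3), $a\le1/\varepsilon$ and $\ln Z(a)\le2/\varepsilon$. Taking logarithms finishes the proof. ∎

## 4 The Vertex-Weighted Version

Theorem 3 also applies to the weighted problem, by taking unit weights. In this section, we show that arbitrary weights do not change the higher-order term when the number of offline vertices is polynomial in $n$.

We use the function $\psi(x)=\ln Z^{-1}(e^x)$, $x\ge0$, so that $\ln a_v=\psi(\ln z_v)$. By (P2), it is increasing and concave.

**Theorem 4.** *For any fixed $c$, there is a strictly $c$-competitive algorithm for Online Vertex-Weighted Matching that reads at most $A(n,c)+O(\sqrt n\log(n+m))$ bits of advice, where $m=|V|$.*

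*Proof.* The oracle first writes $n$. Let $t=\lceil\sqrt n\rceil$ and fix an optimal matching. If $t<6/\varepsilon$, or if this matching has at most $t$ edges, the oracle writes the whole matching, which is within the stated bound. Assume that neither is the case.

*Step 1: Heavy vertices.* The oracle writes the $t$ heaviest edges of the optimal matching and the offline vertex, $v^\circ$, of the next heaviest edge. This takes $O(t\log(n+m))$ bits. The algorithm commits to the $t$ edges, removes their endpoints, and removes all offline vertices heavier than $v^\circ$.

Scale the weights so that $w_{v^\circ}=1$, and let $W=\mathrm{Opt}$ be the optimum of the original instance. Then $W\ge t$, and all remaining weights are at most $1$. The rest, $M^*$, of the optimal matching is optimal in the remaining instance. Define the *loss* of a matching $M$ in that instance as $L=w(M^*)-w(M)\ge0$. It suffices to obtain $L\le\varepsilon W$.

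*Step 2: A sequence of markets.* Let $\eta=1/n$ and $s_j=(1+\eta)^j/n$. Let $J=O(n\log n)$ be the first index with $s_J\ge n^2$. For each remaining offline vertex $v$ and each $0\le j\le J$, draw an independent set of priorities $Q_v^j$ as in Definition 3, with $z_v=e^{s_jw_v}$.

Start with the market $(Q_v^0)_v$. Replace $Q_v^0$ by $Q_v^1$ one vertex at a time, in a fixed order, and continue in this way until $(Q_v^J)_v$ is reached. This gives at most $mJ+1$ markets. By Lemma 2, each has a well-defined loss, and consecutive losses differ by at most $1$.

Each market in the sequence is a random market with $\ln z_v=\lambda_vw_v$, where $\lambda_v\in\{s,(1+\eta)s\}$ and $s$ is one of the $s_j$. For a matching $M$ with loss $L$, the factor in Lemma 4 satisfies
$$\ln\rho(M)=\sum_{v\in V^*}\psi(\lambda_vw_v)-\sum_{v\in V^*}\lambda_vw_v+\sum_{v\in V_M}\lambda_vw_v.$$
Let $x=(1+\eta)sW/n$. Since $|V^*|\le n$ and $\psi(0)=0$, Jensen's inequality gives
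$$\ln\rho(M)\le n\psi(x)-sL+\eta sW.\tag{5}$$
In the first and last markets, all $\lambda_v$ equal $s$. There, $\psi(sw_v)\le\ln(1+s)$ by (P2), so
$$\ln\rho(M)\le n\ln(1+s)-sL.\tag{6}$$

*Step 3: One market succeeds.* In the last market, $s\ge n^2$. Since $\varepsilon W\ge1$, (6) shows that $\rho(M)\le(1+s)^ne^{-s}\le1/2$ whenever $L>\varepsilon W$. By Lemma 4, the last market has loss at most $\varepsilon W$ with probability at least $1/2$. Hence, there is a fixed position in the sequence which, with probability at least $1/(2(mJ+1))$, is the first one with loss at most $\varepsilon W$.

If this is the initial position, then $\ln\rho(M)\le1$ for all $M$, by (6). Otherwise, whenever the event occurs, the loss at this position exceeds $\varepsilon W-1\ge(\varepsilon-1/t)W$. Let
$$\varepsilon'=\frac{\varepsilon-1/t-\eta}{1+\eta}\ge\varepsilon-\frac3t\ge\frac\varepsilon2.$$
For matchings with such a loss, (5) and (P4) give
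$$\ln\rho(M)\le n\big(\psi(x)-\varepsilon'x\big)\le nI(\varepsilon')\le nI(\varepsilon)+12\sqrt n/\varepsilon.$$
In either case, let $\mathbf a$ be the parameter vector at this position. By Lemma 4, $R_{\mathbf a}$ has loss at most $\varepsilon W$ with probability at least
$$p=\frac{e^{-nI(\varepsilon)-12\sqrt n/\varepsilon}}{2(mJ+1)}.$$

*Step 4: Covering.* The oracle writes the position, using $O(\log(n+m))$ bits. The advice given so far and the weights determine $\mathbf a$. For the given weights, at most $2^{nm}$ instances lead to this advice. Say that a ranking covers such an instance if it gives loss at most $\varepsilon W$ on it.

By Lemma 5, applied with this notion of covering, $nm/p+1$ rankings cover all of these instances. The oracle names a suitable one in a family agreed on in advance, using $\log(1/p)+O(\log(n+m))$ bits. ∎

## 5 Conclusion and Open Problems

Theorems 2–4 combine to the following statement.

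**Theorem 5.** *Fix $1<c<e/(e-1)$. The number of advice bits necessary and sufficient for a (strict) competitive ratio of $c$ is*
$$n\cdot\max_{a\ge1}\left(\log a-\Big(1-\frac1c\Big)\log\big(1+(a-1)e^a\big)\right),$$
*up to an additive term of*

- *$O(\log n)$ for Online Bipartite Matching, and*
- *$O(\sqrt n\log n)$ for Online Vertex-Weighted Matching with polynomially many offline vertices.*

Several questions remain. Can the same higher-order term be reached with an oracle and an algorithm that run in polynomial time? Can the additive term for the weighted problem be reduced to $O(\log n)$?

It would also be interesting to extend Lemma 4 to offline vertices with capacities. Splitting such a vertex into copies gives a bound in terms of the number of requests. The question of Chowdhury [7] for AdWords with small bids asks for a bound in terms of the number of offline vertices, and we have not resolved it beyond matching.

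## Appendix: Estimates for the Function $A(n,c)$

Recall that $A(n,c)=nI(\varepsilon)/\ln2$ and $\psi(x)=\ln Z^{-1}(e^x)$. Substituting $x=\ln Z(a)$ gives $I(\varepsilon)=\max_{x\ge0}(\psi(x)-\varepsilon x)$.

**Lemma 7.** *Let $0<\varepsilon'\le\varepsilon\le1/e$.*

- **(P1)** *$e^{a-1}\le Z(a)\le ae^a$ for $a\ge1$.*
- **(P2)** *$\psi$ is increasing and strictly concave, $\psi(0)=0$, and $\psi(x)\le\ln(1+x)$.*
- **(P3)** *The maximum in $I(\varepsilon)$ is attained at the unique $a\ge1$ with $\varepsilon a^2=a-1+e^{-a}$. This $a$ satisfies $a\le1/\varepsilon$ and $\ln Z(a)\le2/\varepsilon$.*
- **(P4)** *$I(\varepsilon')\le I(\varepsilon)+2(\varepsilon-\varepsilon')/\varepsilon'$.*
- **(P5)** *$|I(\varepsilon)-\ln\frac1{e\varepsilon}|\le\varepsilon\ln\frac1\varepsilon$. In particular, $I(\varepsilon)\ge\ln\frac1\varepsilon-2$.*
- **(P6)** *$I(1/e-\delta)=\big(\frac{e^2}{2(3-e)}+o(1)\big)\delta^2$ as $\delta\to0^+$.*

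*Proof.* *(P1):* The upper bound holds since $1\le e^a$. For the lower bound, apply $e^s-1\le se^s$ with $s=a-1$.

*(P2):* We have $Z'(a)=ae^a$. Thus, for $x=\ln Z(a)$,
$$\psi'(x)=\gamma(a):=\frac{Z(a)}{a^2e^a}=\frac{a-1+e^{-a}}{a^2}=\int_0^1(1-s)e^{-as}\,ds.$$
The integral is positive and decreases strictly from $\gamma(1)=1/e$ to $0$. This gives monotonicity and concavity. By (P1), $a\le1+x$, so $\psi(x)\le\ln(1+x)$.

*(P3):* By concavity, the maximum is attained where $\gamma(a)=\varepsilon$. Since $\gamma(a)\le1/a$, we get $a\le1/\varepsilon$. By (P1), $\ln Z(a)\le a+\ln a\le2/\varepsilon$.

*(P4):* Let $a$ attain the maximum for $\varepsilon'$. Then $I(\varepsilon)\ge I(\varepsilon')-(\varepsilon-\varepsilon')\ln Z(a)$, and (P3) applies.

*(P5):* Taking $a=1/\varepsilon$ and using $Z(a)\le ae^a$ gives $I(\varepsilon)\ge\ln\frac1\varepsilon-1-\varepsilon\ln\frac1\varepsilon$. Using $Z(a)\ge e^{a-1}$ gives
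$$I(\varepsilon)\le\max_{a>0}\big(\ln a-\varepsilon(a-1)\big)=\ln\tfrac1\varepsilon-1+\varepsilon.$$
Finally, $\varepsilon\le\varepsilon\ln\frac1\varepsilon\le1$.

*(P6):* We have $\gamma'(1)=1-3/e$, and $dx/da=e$ at $a=1$. Hence,
$$\psi(x)=\frac xe-\frac{3-e}{2e^2}\,x^2+O(x^3).$$
The maximizer of $\psi(x)-(1/e-\delta)x$ tends to $0$ with $\delta$, so maximizing the quadratic part gives the claim. ∎
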